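# One variable, one division and one occurrence of ! suffice in Morrill's calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanovich, Kuznetsov and Scedrov proved that the one-division fragments of Morrill's Lambek calculi with brackets and a subexponential ! are undecidable and generate all recursively enumerable languages. We prove this with one variable and a single occurrence of ! in the whole sequent. We also determine which bracket modalities are needed when disjunction and the unit are absent. In the 2015 calculus either modality alone gives undecidability. In the 2018 calculus both are necessary.

## 1. Previous work and results

Let M15 and M18 be Morrill's calculi of 2015 and 2018 [8, 7], in any of the versions studied in [4]. We write ◇ and □ for the bracket modalities $\langle\rangle$ and $[]^{-1}$.

**Known undecidability results.** The strongest are those of Kanovich, Kuznetsov and Scedrov [4, §11]. With the connectives $/,!,\Diamond,\Box$, both calculi are undecidable and their grammars generate all recursively enumerable (r.e.) languages. Their encoding for M15 uses □ but not ◇. In both encodings the occurrences of ! are nested, and the numbers of variables and of occurrences of ! grow with the simulated grammar.

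The one-variable case was proposed as future work in [3, §7]. Without brackets, undecidability with one variable, both divisions and ! was announced in [9]; see also Kanovich [2]. Kuznetsov [6] reduced the one-division calculus without ! to one variable.

**Known decidability results.** M15 is decidable under the bracket non-negative condition, which excludes negative □ and positive ◇ inside negative ! [8, 3, 5]. M18 is decidable under the dual, bracket non-positive, condition [5]. Throughout, polarity is taken in the whole sequent.

Our main result is the following.

**Theorem 1.** Consider any of these three cases:

- (a) M15 with the connectives $/,!,\Box$;
- (b) M15 with the connectives $/,!,\Diamond$;
- (c) M18 with the connectives $/,!,\Diamond,\Box$.

For every r.e. language $L\subseteq\Sigma^*$ one can construct !-free formulas $H$, $F$ and $\lambda(a)$, $a\in\Sigma$, in one variable, such that the following are equivalent:

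1. $a_1\dots a_n\in L$;
2. $\lambda(a_1),\dots,\lambda(a_n)\to H/{!F}$ is derivable;
3. this sequent is derivable for some bracketing of its antecedent.

Under Lambek's restriction we assume $n\ge1$.

Hence derivability is $\Sigma^0_1$-complete for sequents with one variable, one kind of division and exactly one occurrence of !, even with a fixed succedent. The next theorem shows that no connective can be dropped from (a), (b) or (c).

**Theorem 2.** Let $\mathcal S\subseteq\{/,\backslash,\cdot,\wedge,!,\Diamond,\Box\}$.

- The $\mathcal S$-fragment of M15 is undecidable iff $\mathcal S$ contains !, a division, and at least one of ◇, □.
- The $\mathcal S$-fragment of M18 is undecidable iff $\mathcal S$ contains !, a division, and both ◇ and □.

The second part rests on two new decision procedures.

**Theorem 3.** Derivability in M18 is decidable:

1. in exponential space, for sequents with no negative ◇ inside a negative !, all connectives being allowed;
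2. in exponential time, for sequents without $\Box$, $\vee$ and $\mathbf 1$.

We do not claim that these complexity bounds are tight, and we do not classify all fragments containing $\vee$ or $\mathbf 1$.

## 2. The calculi

A *zone* is an expression $\zeta;\Gamma$. The *stoup* $\zeta$ is a multiset of formulas and is omitted when empty. The sequence $\Gamma$ consists of *items*, each a formula or a bracketed zone $[\Xi]$. A sequent has the form $\Xi\to C$, where $\Xi$ is a zone. Inputs to decision problems have empty stoups.

The axioms are $A\to A$, and cut is not a rule. The rules for $/$ and the right rules for the bracket modalities are

$$\frac{\zeta;\Gamma,B\to A}{\zeta;\Gamma\to A/B}\qquad
\frac{\zeta_1;\Gamma\to B\qquad \Xi(\zeta_2;\Delta_1,A,\Delta_2)\to C}{\Xi(\zeta_1,\zeta_2;\Delta_1,A/B,\Gamma,\Delta_2)\to C}\qquad
\frac{\Xi\to A}{[\Xi]\to\Diamond A}\qquad
\frac{[\Xi]\to A}{\Xi\to\Box A}.$$

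The rules for $\backslash$ are symmetric. Those for $\cdot,\wedge,\vee,\mathbf 1$ are the usual ones, with the stoup split in the right rule for the product.

The following rules act in any zone. We describe them upwards, from conclusion to premise.

- ◇L replaces an item $\Diamond A$ by $[A]$.
- □L replaces an item $[\Box A]$ by $A$.
- !L deletes an item $!A$ and adds $A$ to the stoup of that zone.
- !P moves a formula from the stoup to any position in that zone.
- Contraction in M15 replaces $\zeta_1,\zeta_2,\zeta';\Gamma_1,\Gamma_2,\Gamma_3$ by $\zeta_1,\zeta_2;\Gamma_1,[\zeta',\zeta_2;\Gamma_2],\Gamma_3$, where $\zeta_2\ne\varnothing$.
- Contraction in M18 replaces $\zeta,A;\Gamma_1,[[\zeta';\Gamma_2]],\Gamma_3$ by $\zeta,A;\Gamma_1,[\zeta',A;\Gamma_2],\Gamma_3$.

Finally, !R infers $\Xi\to{!B}$ from $\Xi\to B$. Here $\Xi$ is either a stoup with no items or a single formula $!A$. The exact condition depends on the version and will not matter.

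Morrill's original calculi require $\zeta'=\varnothing$ in contraction, while the modified calculi of [4] do not. The modified M18 also has a version with *Lambek's restriction*, in which all zones must be nonempty and $\mathbf 1$ is absent. Our proofs apply to all five versions. The three stoup-free calculi of [4, §7] derive the same stoup-free sequents as the corresponding modified calculi, so our theorems cover them too.

We abbreviate $(\cdots(A/B_k)\cdots)/B_1$ by $A/(B_1,\dots,B_k)$.

A *language model* assigns a language $⟦t⟧$ to each variable $t$. It is extended by

$$⟦A/B⟧=\{y: y⟦B⟧\subseteq⟦A⟧\},\qquad ⟦\Diamond A⟧=⟦\Box A⟧=⟦A⟧.$$

A sequence of formulas is interpreted by concatenation.

## 3. Reduction to one variable

The following substitution encodes finitely many variables together with any prescribed order on them.

**Lemma 4.** Let $\le$ be a partial order on variables $t_1,\dots,t_n$, where $n\ge4$. There is a substitution $\sigma$, with values built from one variable $p$ and $/$, such that:

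1. If $t\le t'$, then $\sigma t\to\sigma t'$ is derivable, even under Lambek's restriction.
2. Let a language model over $\mathcal B$ satisfy $⟦t⟧\subseteq⟦t'⟧$ whenever $t\le t'$. Then there is a model $⟦\cdot⟧'$ over a larger alphabet with
$$⟦\sigma A⟧'=⟦A⟧\cup N$$
for every $A$ built from the $t_i$ by $/,\Diamond,\Box$. Here $N$ is the set of words outside $\mathcal B^*$.

*Proof.* Put $P=p/(p,p)$ and $Q=p/(P,p,p,p)$. Define

$$\sigma t=p/(p,R_1,\dots,R_n),\qquad R_j=\begin{cases}Q&\text{if }t\le t_j,\\ P&\text{otherwise.}\end{cases}$$

The sequent $P,P,p,p,p\to p$ is derivable, and hence so is $P\to Q$. If $t\le t'$, the corresponding arguments therefore satisfy $R'_j\to R_j$. This gives (1).

For (2), add new letters $e,f,g$. The *degree* of a word is its number of occurrences of new letters. Let $W=⟦p⟧'$ consist of:

- the word $e$;
- the words of degree 3 that begin with $f$;
- the words of degree at least 5 that begin with $f$ or $g$;
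- all words of degree at least $n+2$;
- the words $yez$ of degree $n+1$ such that $y\in\mathcal B^*$, and $y\in⟦t_j⟧$ whenever the $j$-th new letter of $z$ is $g$.

No word of $W$ has degree 0, 2 or 4. Hence $fWW\subseteq W$, that is, $f\in⟦P⟧'$. If $z\in⟦P⟧'$ has degree at most 1, then $zee\in W$, so $z$ has degree 1 and begins with $f$. It follows that $g\in⟦Q⟧'$. Also, $⟦Q⟧'$ contains no word $z$ of degree 0, since $zfeee$ would have degree 4.

Thus all words of $W⟦R_1⟧'\cdots⟦R_n⟧'$ have degree at least $n+1$. Those of degree $n+1$ have the form $ez$, where the $j$-th new letter of $z$ can be $g$ only if $t\le t_j$. One of them has $g$ in all these positions.

Consequently $N\subseteq⟦\sigma t⟧'$. A word $y\in\mathcal B^*$ lies in $⟦\sigma t⟧'$ iff $y\in⟦t_j⟧$ for all $t_j\ge t$, that is, iff $y\in⟦t⟧$. This proves (2) for variables.

Since $N$ is an ideal, $(X\cup N)/(Y\cup N)=(X/Y)\cup N$ for all $X,Y\subseteq\mathcal B^*$. Induction on $A$ completes the proof. ∎

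## 4. A cyclic rewriting system

Fix an r.e. language $L\subseteq\Sigma^*$ and a blank symbol $\sqcup\notin\Sigma$. There is a finite nondeterministic letter-to-letter transducer, with initial state $q_0$ and sets of *restarting* and *accepting* states, with the following property. A word $w$ lies in $L$ iff, for some nonempty word $\sqcup^kw$, there is a finite sequence of passes such that:

- the first pass reads $\sqcup^kw$, and each later pass reads the previous output;
- the last pass ends in an accepting state, and the others end in restarting states.

To obtain it, take a one-tape Turing machine for $L$ whose tape is infinite to the left. The first pass marks the head position and the initial state. Each later pass performs one machine step, guessing and then checking a left move. By recording the parity of the position in the state, we may assume that every transition of the transducer changes its state.

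Let $\mathcal A$ consist of four *markers* $m,m_0,m_1,m_*$ and all *cells* $(a,q,i)$. Here $a$ is a transducer letter, $q$ is a state, and $i\in\{0,1\}$ is the *colour*. Put $a^\circ=(a,q_0,0)$ and extend this to words. The rules are:

- **R1.** $m\Rightarrow m\,\sqcup^\circ$ and $m\Rightarrow m_1$.
- **R2.** $x\,(a,q',1-i)\Rightarrow x\,(a',q'',i)$, whenever the transducer in state $q$ can read $a$, write $a'$ and enter $q''$. Here either $x$ is a cell with state $q$ and colour $i$, or $x=m_i$ and $q=q_0$.
- **R3.** $(a,q,i)\,m_i\Rightarrow(a,q,i)\,m_{1-i}$ for restarting $q$, and $(a,q,i)\,m_i\Rightarrow(a,q,i)\,m_*$ for accepting $q$.
- **R4.** $m_*c\Rightarrow m_*$ for every cell $c$, and $m_*\Rightarrow\varepsilon$.
- **R5.** The identity rules $a\Rightarrow a$ for $a\in\mathcal A\cup\{\varepsilon\}$.

Taking $x=\varepsilon$ in R5, every rule has the form

$$xb\Rightarrow xd,\qquad x,b,d\in\mathcal A\cup\{\varepsilon\},\qquad x\notin\{b,d\}\text{ if }x\ne\varepsilon. \tag{1}$$

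A word *vanishes* if it can be reduced to $\varepsilon$ by these rules and cyclic shifts.

**Lemma 5.** The word $w^\circ m$ vanishes iff $w\in L$.

*Proof.* Read the cyclic word starting at its marker, and ignore R5. Initially only R1 applies, and it produces $m_1(\sqcup^kw)^\circ$ for an arbitrary $k$.

While the marker is $m_i$, it is followed by cells of colour $i$ and then by cells of colour $1-i$. Only R2 can apply, at the first cell of colour $1-i$, or R3 if there is no such cell. So R2 executes a pass, and R3 restarts or accepts. The word vanishes exactly when $m_*$ can be reached. ∎

Let $V\subseteq\mathcal A^*$ consist of the words that vanish or contain at least two markers. Every nonempty word of $V$ contains a marker, so $V$ is a submonoid. It is closed under cyclic shifts.

Write $z\sqsubseteq z'$ if $z'y\in V$ implies $zy\in V$ for all $y\in\mathcal A^*$. By cyclicity, this preorder is compatible with concatenation on both sides. Moreover,

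$$z\in V\iff z\sqsubseteq\varepsilon,\qquad\text{and}\qquad u\sqsubseteq v\ \text{ for every rule }u\Rightarrow v. \tag{2}$$

The last assertion uses the fact that no rule increases the number of markers.

## 5. The grammar and its derivations

As in Buszkowski's one-division encoding [1], the antecedent serves as a queue. The new ingredient is a gadget that can either execute its rule or cancel itself. A single formula can therefore supply all gadgets at once.

### 5.1. Construction

Take a variable $t_Z$ for each $Z\subseteq\mathcal A\cup\{\varepsilon\}$, and order these variables by inclusion. We allow the extra axioms $t_Z\to t_{Z'}$ for $Z\subseteq Z'$. The formulas of Theorem 1 are the $\sigma$-images of those defined below, and Lemma 4(1) then removes the extra axioms.

Put

$$o=t_{\{\varepsilon\}},\qquad \widehat Z=t_Z/o,\qquad \hat a=\widehat{\{a\}},\qquad T=\hat\varepsilon=o/o,\qquad \langle\Gamma\rangle=T/(T/\Gamma).$$

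Then $\widehat Z\to\widehat{Z'}$ is derivable for $Z\subseteq Z'$. According to the case of Theorem 1, define:

| Case | $J$ | $F(X)$ |
|---|---|---|
| (a) | $T$ | $(\Box(J/X))/T$ |
| (b) | $T$ | $(J/\Diamond X)/T$ |
| (c) | $\Diamond\Diamond T$ | $(\Box(J/X))/T$ |

Let $D=T/F(T)$, and let $S$ be the two-item sequence $T/J,\ J$.

Given derivable sequents $C_i\to B_i$, the *gadget* $G(C_1,\dots,C_k\mid B_1,\dots,B_k)$ is the sequence

$$S,\langle C_1,T,T\rangle,\ \dots,\ S,\langle C_k,T,T\rangle,\ K,\ T,\qquad K=T/(T,B_1,T,\dots,B_k,T).$$

For a rule $xb\Rightarrow xd$, put $B=\widehat{\{b,d\}}$. Assign to the rule:

- the gadget $G(\hat d\mid B)$, if $x=\varepsilon$;
- the gadgets $G(\hat x,\hat d\mid\hat x,B)$ and $G(\hat x,D,\hat d\mid\hat x,D,B)$, if $x\ne\varepsilon$.

To the rule $\varepsilon\Rightarrow\varepsilon$ assign also $G(D\mid D)$. Let $\Theta$ be the concatenation of all these gadgets, and write

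$$\|C_1,\dots,C_k\|=\Theta,C_1,T,T,\ \dots,\ \Theta,C_k,T,T.$$

Finally, put

$$E=T/\Theta,\qquad F=F(E),\qquad \lambda(a)=\big\langle\,\|\widehat{a^\circ}\|\,\big\rangle,\qquad H=T/\big\langle\,\|D,\hat m\|\,\big\rangle.$$

There is no circularity, since $D$ contains $F(T)$ and not $F(E)$. None of these formulas contains !.

### 5.2. Basic steps

Write $\vdash\Gamma$ if $F;\Gamma,o\to o$ is derivable, and $\vdash_0\Gamma$ if $\Gamma,o\to o$ is derivable. By /R these give $F;\Gamma\to T$ and, for nonempty $\Gamma$, $\Gamma\to T$, respectively. The derivations of §5.2 and of Lemmas 6 and 7 all respect Lambek's restriction.

- **B1.** If $\vdash\Delta$, then $\vdash T,\Delta$ and $\vdash S,\Delta$.
- **B2.** Suppose the sequents $\zeta_i;\Delta_i\to B_i$ are derivable, where one $\zeta_i$ is $\{F\}$ and the others are empty. Then $\vdash T/(B_1,\dots,B_k),\Delta_1,\dots,\Delta_k$.
- **B3.** If $\vdash\Delta,\Gamma$, then $\vdash\langle\Gamma\rangle,\Delta$.
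- **B4.** If $\vdash\Delta,\Theta$, then $\vdash S,\Delta$.

B1 and B2 follow by /L, and B3 follows by /R and B2. With all stoups empty, these three also hold for $\vdash_0$, provided $\Delta$ is nonempty in B3.

For B4, the hypothesis gives $F;\Delta\to E$. By B2 it suffices to derive $F;J,\Delta\to J$. We list the antecedents upwards.

In cases (a) and (c), use contraction (preceded in (c) by two applications of ◇L), then !P, /L and □L:

$$F;J,\Delta\ \leadsto\ F;[F;T],\Delta\ \leadsto\ F;[F,T],\Delta\ \leadsto\ F;[\Box(J/E)],\Delta\ \leadsto\ F;J/E,\Delta.$$

Finish by /L with the premises $F;\Delta\to E$ and $J\to J$.

In case (b), use contraction, !P and /L:

$$F;T,\Delta\ \leadsto\ F;T,[F;\Delta]\ \leadsto\ F,T,[F;\Delta]\ \leadsto\ J/\Diamond E,[F;\Delta].$$

Finish by /L and ◇R. All these contractions have $\zeta'=\varnothing$.

### 5.3. Simulation

**Lemma 6.** Let $G=G(C_1,\dots,C_k\mid B_1,\dots,B_k)$ be a gadget of $\Theta$.

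1. If $\vdash\Delta$, then $\vdash G,\Delta$. The same holds for $\vdash_0$.
2. Suppose $\vdash\Delta,\|C_1,\dots,C_k\|$, and let each $A_i\to B_i$ be derivable. Then $\vdash\|A_1,\dots,A_k\|,\Delta$. If $k\ge2$ and $A_k=T$, then also $\vdash\|A_1,\dots,A_{k-1}\|,\Delta$.

*Proof.* (1) By B1 and B3 it suffices to show

$$\vdash K,\ T,\Delta,\ C_1,\ T,T,\ \dots,\ C_k,\ T,T.$$

Apply B2. The first argument $T$ of $K$ receives $T,\Delta$ and the stoup. Each $B_i$ receives $C_i$, and each remaining argument $T$ receives $T,T$. The proof for $\vdash_0$ is the same.

In particular, $\Gamma\to T$ is derivable for every nonempty concatenation $\Gamma$ of gadgets and copies of $T$.

(2) Write the first $\Theta$ of the desired conclusion as $\Theta',G,\Theta''$. Drop $\Theta'$ by (1), then alternate B4 and B3. It remains to show

$$\vdash K,\ T,\Theta'',\ A_1,\ T,T,\Theta,\ A_2,\ \dots,\ A_k,\ T,T,\Delta,\|C_1,\dots,C_k\|.$$

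Apply B2 with the premises $A_i\to B_i$. The sequences before and between the $A_i$ derive $T$, as just noted. The last argument receives $T,T,\Delta,\|C_1,\dots,C_k\|$ and the stoup, and is derivable by B1 and the hypothesis.

If $A_k=T$ is omitted, use the two copies of $T$ after $A_{k-1}$ for the arguments $T$ and $B_k$. The last argument then receives $\Delta,\|C_1,\dots,C_k\|$ and the stoup. ∎

**Lemma 7.** Suppose $a_1\dots a_l\in\mathcal A^*$ vanishes. Let $\Gamma$ be obtained from $\hat a_1,\dots,\hat a_l$ by inserting one $D$ anywhere. Then $\vdash\|\Gamma\|$.

*Proof.* The sequence $\Theta$ contains $G(C\mid C)$ for $C=D$, $C=T$ and every $C=\hat a$. By Lemma 6(2), the property $\vdash\|\Gamma\|$ is therefore invariant under cyclic shifts of any list of such formulas. We use induction on the number of non-identity rewriting steps.

For the empty word we need $\vdash\Theta,D,T,T$. Lemma 6(1) and B1 give $\vdash_0T,\Theta$, so $T\to E$ is derivable. In each of the three cases the logical rules then give $F(E)\to F(T)$. Hence $D,F,T,T,o\to o$ follows by /L. Now !P gives $\vdash D,T,T$, and Lemma 6(1) adds $\Theta$.

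For the induction step, let $xb\Rightarrow xd$ be the first non-identity rule used. Then $xb\ne\varepsilon$. After a cyclic shift, $\Gamma$ is $\hat x,\hat b,\Delta$ or $\hat x,D,\hat b,\Delta$. Here an empty $x$ or $b$ is omitted, and the second form is needed only when both are letters.

Lemma 6(2) reduces the claim to

$$\vdash\|\Delta,\hat x,\hat d\|\qquad\text{or}\qquad\vdash\|\Delta,\hat x,D,\hat d\|,$$

again with an empty $x$ omitted. If $d\ne\varepsilon$, this is the induction hypothesis. If $d=\varepsilon$, shift $\hat d=T$ to the front, drop $\|T\|=\Theta,T,T,T$ by Lemma 6(1) and B1, and apply the induction hypothesis. ∎

Now let $a_1\dots a_n\in L$. Lemmas 5 and 7 give $\vdash\|\widehat{a_1^\circ},\dots,\widehat{a_n^\circ},D,\hat m\|$. Applying B3 $n+1$ times gives

$$\vdash\lambda(a_1),\dots,\lambda(a_n),\big\langle\,\|D,\hat m\|\,\big\rangle.$$

Two applications of /R, then !L and /R, yield $\lambda(a_1),\dots,\lambda(a_n)\to H/{!F}$. Under Lambek's restriction, the last step is allowed when $n\ge1$. This proves $1\Rightarrow2$ in Theorem 1, and $2\Rightarrow3$ is trivial.

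## 6. The converse

We construct a language model in which $\varepsilon\in⟦F⟧$.

### 6.1. The language interpreting $T$

Let $\mathcal B$ consist of the letters of $\mathcal A$, a barred copy $\bar a$ of each of them, and a letter $\kappa_\rho$ for each rule $\rho$. Throughout this section, $\rho$ denotes a rule $u\Rightarrow v$. Its *block* is the word $\bar v\kappa_\rho$. A word over $\mathcal B$ is:

- *closed* if every occurrence of a letter $\kappa_\rho$ ends an occurrence of its block;
- *open* if it has the form $\bar s\kappa_\rho y$, where $s$ is a proper suffix of $v$ and $y$ is closed;
- *good* if it is closed or open.

No word is both closed and open. In an open word $|s|\le1$, since $|v|\le2$. Every factor of a good word is good.

For closed $y$, obtain $h(y)\in\mathcal A^*$ by deleting all blocks and removing the remaining bars. This is a homomorphism on the monoid of closed words.

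For a language $\mathcal X$ and letters $a_i\in\mathcal A$, write $\mathcal X[a_1\dots a_k]=\mathcal Xa_1\mathcal X\cdots a_k\mathcal X$, with $\mathcal X[\varepsilon]=\mathcal X$. Put

$$\mathcal C=\{y\text{ closed}:h(y)\in V\},\qquad \mathcal M_\rho=\mathcal C[u]\cup\mathcal C[v].$$

Let $\mathcal T$ consist of:

- the words of $\mathcal C$;
- the open words $\bar s\kappa_\rho y$ with $ys\in\mathcal M_\rho$;
- all words that are not good.

**Lemma 8.** If $v=rs$, the word $y$ is closed, and $ys\in\mathcal M_\rho$, then $h(y)\sqsubseteq r$.

*Proof.* Write $ys=c_0a_1c_1\cdots a_kc_k$, with all $c_i\in\mathcal C$ and $a_1\dots a_k\in\{u,v\}$. The boundary between $y$ and $s$ splits some $c_j$ as $c'c''$. By (2) and cyclicity,

$$h(y)\sqsubseteq a_1\dots a_j\,h(c'),\qquad c''h(c')\sqsubseteq\varepsilon.$$

It therefore suffices to show $a_1\dots a_j\sqsubseteq rc''$.

If $j=k$, then $rc''=v$, and (2) applies.

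If $j<k$, the letter $a_{j+1}$ follows the prefix $rc''$ in $v=xd$. It also follows the prefix $a_1\dots a_j$ in $xb$ or $xd$. By (1), both prefixes are empty if $a_{j+1}=x$, and both equal $x$ otherwise. ∎

**Lemma 9.**

1. $\mathcal T$ is a submonoid of $\mathcal B^*$.
2. For $a\in\mathcal A$, if $ya\in\mathcal T$, then $\bar ay\in\mathcal T$.
3. $\kappa_\rho(\mathcal T[u]\cup\mathcal T[v])\subseteq\mathcal T$.
4. Let $\beta$ be a product of blocks and $z\in\mathcal A^*$. If $y\beta z\in\mathcal T$, then $yz\in\mathcal T$.

*Proof.* In each part we may assume that the word to be placed in $\mathcal T$ is good.

(1) Clearly $\varepsilon\in\mathcal T$. We first show:

$$\text{if }z\in\mathcal T\text{ and }cz\text{ is closed, then }h(cz)\sqsubseteq h(c). \tag{3}$$

The prefix $c$ is closed. If $z$ is closed, (3) follows from $h(z)\sqsubseteq\varepsilon$. Otherwise $z=\bar s\kappa_\rho z'$ is open and $c=c'\bar r$, where $v=rs$. Lemma 8 then gives

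$$h(cz)=h(c')h(z')\sqsubseteq h(c')r=h(c).$$

Now let $y,z\in\mathcal T$, with $y\ne\varepsilon$ and $yz$ good. There are three cases.

- If $yz$ is closed, then $y\in\mathcal C$, and (3) gives $yz\in\mathcal C$.
- If $y=\bar s\kappa_\rho y'$ is open, then $y'z$ is closed. Take a factorization witnessing $y's\in\mathcal M_\rho$. The boundary between $y'$ and $s$ splits one of its $\mathcal C$-factors as $cs'$. In $y'$, the word $c$ is preceded by a letter of $\mathcal A$ or by nothing, so $cz$ is closed. By (3), $czs'\in\mathcal C$. Hence $y'zs\in\mathcal M_\rho$, and $yz\in\mathcal T$.
- If $y$ is closed and $yz$ is open, then $y=\bar a$ and $z=\kappa_\rho z'$ is open. Here $a\in V\subseteq\mathcal C$ and $z'\in\mathcal M_\rho$. Hence $z'a\in\mathcal M_\rho$, and $yz\in\mathcal T$.

(2) If $y$ is closed, use the cyclicity of $V$. Otherwise $y=\bar s\kappa_\rho y'$ is open and $y'as\in\mathcal M_\rho$. If $\bar ay$ is open, this is exactly the required condition. If $\bar ay$ is closed, then $as=v$, and Lemma 8 gives $h(\bar ay)=h(y')\sqsubseteq\varepsilon$.

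(3) Let $z\in\mathcal T[u]\cup\mathcal T[v]$, with $\kappa_\rho z$ good. Then $z$ is closed. So are its $\mathcal T$-factors, because blocks contain no letters of $\mathcal A$. Thus $z\in\mathcal M_\rho$. If $v\ne\varepsilon$, this is the condition for the open word $\kappa_\rho z$. If $v=\varepsilon$, the word is closed, and Lemma 8 gives $h(\kappa_\rho z)=h(z)\sqsubseteq\varepsilon$.

(4) If $y$ is closed, then $h(y\beta z)=h(yz)$. Otherwise $y=\bar s\kappa_\rho y'$ is open and $y'\beta zs\in\mathcal M_\rho$. Since $\beta$ contains no letters of $\mathcal A$, it lies inside one $\mathcal C$-factor. Deleting it leaves that factor in $\mathcal C$, so $y'zs\in\mathcal M_\rho$. ∎

### 6.2. End of the proof of Theorem 1

Set $⟦t_Z⟧=Z\mathcal T$. This assignment respects the order on variables. Since $\mathcal T$ is a submonoid,

$$⟦\widehat Z⟧=Z\mathcal T,\qquad ⟦T⟧=\mathcal T/\mathcal T=\mathcal T.$$

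Every formula built from $T$ by $/,\Diamond,\Box$ therefore has value $\mathcal T$. In particular, $\varepsilon$ belongs to the values of $S$, $D$, $\langle T,T,T\rangle$ and $\langle D,T,T\rangle$.

Lemma 9(2) gives $\bar a\in⟦\langle\hat a,T,T\rangle⟧$. Lemma 9(3) gives $\kappa_\rho\in⟦K⟧$ for each gadget assigned to $\rho$. So the value of each gadget contains the block of its rule, and $⟦\Theta⟧$ contains a product of blocks.

By Lemma 9(4), $⟦E⟧\subseteq\mathcal T$. Hence

$$\varepsilon\in(\mathcal T/⟦E⟧)/\mathcal T=⟦F⟧.$$

Parts (4) and (2) of Lemma 9 likewise give

$$\overline{a^\circ}\in⟦\lambda(a)⟧,\qquad \bar m\in⟦\langle\,\|D,\hat m\|\,\rangle⟧.$$

Pass to the model $⟦\cdot⟧'$ of Lemma 4. Let $w=a_1\dots a_n$, and take a derivation of $\Pi\to\sigma H/{!\sigma F}$, where $\Pi$ is a bracketing of $\sigma\lambda(a_1),\dots,\sigma\lambda(a_n)$. The only occurrence of ! is negative. So !R is not used, and stoups contain only copies of $\sigma F$.

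Give $!\sigma F$ the value $\{\varepsilon\}$, and interpret antecedents by ignoring brackets and stoups. Then every sequent of the derivation is a true inclusion of languages:

- the rules for $/$ are sound in language models;
- the bracket rules, !L and contraction do not change the interpretation;
- !P is sound because $\varepsilon\in⟦\sigma F⟧'$.

It follows that $\overline{w^\circ}\in⟦\sigma H⟧'\cap\mathcal B^*=⟦H⟧$. Thus $\overline{w^\circ}\,\bar m\in\mathcal T$. This word is closed, so $w^\circ m\in V$. Since $w^\circ m$ has exactly one marker, it vanishes, and Lemma 5 gives $w\in L$. This proves $3\Rightarrow1$. ∎

**Remark.** The equivalence $1\Leftrightarrow2$ also holds for the bracket-free Lambek calculi with permutation and ordinary contraction for !, with or without weakening, using only $/$ and !. For $1\Rightarrow2$, erase brackets and □ in case (a), and read a stoup member $A$ as $!A$. For the converse, use the same model.

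## 7. Decidable fragments

Let $n$ be the size of the input sequent. Rules are read upwards. Define a weight $\mu$ by giving variables and $\mathbf 1$ weight 1 and setting

$$\mu(A\circ B)=\mu(A)+\mu(B)+1\quad\text{for binary }\circ,$$

$$\mu(\Diamond A)=\mu(A)+1,\qquad \mu(\Box A)=2\mu(A)+1,\qquad \mu(!A)=\mu(A)+2.$$

A stoup member $A$ has weight $\mu(A)+1$. The weight of a sequent is the total weight of its formulas. Every rule other than contraction strictly decreases it.

### 7.1. Proof of Theorem 3(1)

Fix a branch of a derivation. Call a bracket *old* if it occurs in the input or is created by ◇L. By hypothesis, contraction never duplicates a negative ◇. So at most $n$ old brackets arise on the branch.

Every other bracket is created by □R from a succedent $\Box Y$. Label it by $Y$. We regard contraction as removing the outer of its two brackets.

**Invariant.** Every formula outside a bracket labelled $Y$ is a subformula of $Y$. This includes the succedent, and a stoup member $A$ is read as $!A$.

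When the bracket is created, only the succedent $Y$ is outside it. Afterwards, as long as the bracket survives, each formula outside it in a premise is a subformula of one outside it in the conclusion. Three cases need comment.

- If the bracket passes to the left premise of /L or \L, the principal formula was outside it.
- Rule □L does not move its formula across any surviving bracket.
- A copy made by contraction lies inside every bracket that encloses the original.

Now add $\mu(Y)$ to the weight of a sequent for each bracket labelled $Y$. Rule □R still decreases the weight, since $2\mu(Y)<\mu(\Box Y)$.

A contraction that removes a bracket labelled $Y$ copies a stoup member $A$ lying outside that bracket. By the invariant, $\mu(A)+1<\mu(!A)\le\mu(Y)$. So this contraction also decreases the weight.

At most $n$ contractions remove old brackets, and each adds weight $2^{O(n)}$. The input has weight $2^{O(n)}$. Hence branch lengths and sequent sizes are bounded by $2^{O(n)}$, and depth-first proof search uses exponential space. ∎

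### 7.2. Proof of Theorem 3(2)

Here proof search can create brackets of unbounded depth. We show that work inside a bracket can be postponed until that bracket is needed.

**Preparation.** Allow antecedent formulas $\Diamond X$ in which $X$ is any sequence of formulas, with ◇L replacing $\Diamond X$ by $[X]$. Replace the brackets of the input by such formulas, innermost first.

This preserves derivability. One direction is ◇L. For the other, restore the brackets throughout a derivation, and derive any affected axiom $[X]\to\Diamond X$ by ◇R. We may thus assume that the input has no brackets.

Call $X$ a *body* if $\Diamond X$ is a subformula of the input. For each body add a succedent symbol $\ulcorner X\urcorner$, with the axiom $\Diamond X\to\ulcorner X\urcorner$ and no right rule.

We count !P and contraction among the left rules. Write $\Xi\leadsto\Xi'$ if a left rule reduces $\Xi\to C$ to $\Xi'\to C$, and its side premise, in the case of a division, is derivable. Such a *step* does not depend on $C$. It remains valid inside brackets and after adding a formula to the outermost stoup. Note that $\Xi\to\ulcorner X\urcorner$ is derivable iff $\Xi\leadsto^*\Diamond X$.

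**The shallow calculus.** A *token* is an item $[\xi;X]$, where $X$ is a body and $\xi$ contains at most one formula. A sequent is *shallow* if all its brackets are tokens and all its formulas are subformulas of the input. Its succedent may also be a symbol $\ulcorner X\urcorner$.

The shallow calculus has the axioms, the right rules, and the left rules acting in the outermost zone, except that contraction is replaced by

$$\frac{\xi;X\to\ulcorner X'\urcorner\qquad \zeta,A;\Gamma_1,[A;X'],\Gamma_3\to C}{\zeta,A;\Gamma_1,[\xi;X],\Gamma_3\to C}. \tag{4}$$

In this calculus, the premises of a shallow conclusion are shallow.

**Claim.** A shallow sequent is derivable iff it is derivable in the shallow calculus.

Rule (4) is sound: perform $\xi;X\leadsto^*\Diamond X'$ inside the token, then apply ◇L and contraction.

For the converse, use induction on the number of nodes of a derivation. Follow its main branch from the root through the *inner* steps, which act inside the brackets of the outermost zone. Stop at the first axiom, right rule, or left rule acting in the outermost zone. Inner steps in different outermost brackets are independent. There are three cases.

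*Case 1: the inference is neither ◇R nor contraction.* If it is an axiom or !R, there are no brackets and no inner steps. Any other such rule passes the outermost brackets intact to its premises. So we can apply the rule first and replay the relevant inner steps above each premise. Each premise is shallow and has a smaller derivation.

*Case 2: the inference is ◇R.* The root is $[\xi;X]\to\Diamond B$. Replaying the inner steps without the enclosing bracket gives a smaller derivation of $\xi;X\to B$.

*Case 3: the inference is contraction.* It copies some $A$ into a double bracket $[[\Xi']]$ obtained from a token $[\xi;X]$. Thus $\xi;X\leadsto^*[\Xi']$.

Trace the final item $[\Xi']$ backwards as an item of this zone, identifying the items before and after a contraction into it. It was created by ◇L, since $\xi;X$ has no brackets.

Suppose the traced item ever had a companion, meaning another item or a stoup member in the same zone. Then it would have one after every later step. Indeed, without $\mathbf 1$, a step acting in that zone always leaves a formula, a stoup member or a new bracket there. The traced item has no companion at the end, so it never had one. The reduction therefore has the form

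$$\xi;X\ \leadsto^*\ \Diamond X'\ \leadsto\ [X']\ \leadsto^*\ [\Xi'],\qquad\text{with }X'\leadsto^*\Xi'.$$

Its first part derives the first premise of (4). To derive the second premise, replay $X'\leadsto^*\Xi'$ with $A$ added to the stoup, replay the steps in the other tokens, and continue with the derivation above the contraction. Both derivations are smaller than the original. This proves the claim.

**Complexity.** Measure a shallow sequent by the total size of its formulas outside tokens, counting each token and each $\ulcorner X\urcorner$ as one symbol. No shallow rule increases this measure, except in passing to the premise of ◇R or to the first premise of (4). Those premises have the form $\xi;X\to C$ and have measure $O(n)$.

So only $2^{O(n\log n)}$ sequents can occur, and each is the conclusion of at most $2^{O(n)}$ rule instances. The derivable ones can be computed as a least fixed point in exponential time. ∎

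### 7.3. Proof of Theorem 2

The undecidable cases follow from Theorem 1 and its mirror image. Theorem 3 covers the fragments of M18 that lack ◇ or □.

In the remaining cases it suffices to bound the number of contractions on a branch computably, since all other rules decrease $\mu$.

- **No !.** Stoups remain empty, so contraction is never used.
- **M15 with neither ◇ nor □.** Every rule whose conclusion contains a bracket has a premise containing a bracket. Axioms have no brackets, so no such sequent is derivable. Hence contraction is never used.
- **No division.** Recall that $\mathbf 1\notin\mathcal S$. By induction on derivations, the number of formulas in the antecedent of a derivable sequent, including stoup members, is at most the size of its succedent. Read upwards, left rules never decrease this number, and contraction increases it. A branch has at most $n$ right rules, and at most $n$ contractions in each stretch between them. So it has at most $n(n+1)$ contractions.

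This exhausts the cases. ∎

## References

1. W. Buszkowski. Some decision problems in the theory of syntactic categories. *Z. Math. Logik Grundlagen Math.* 28 (1982), 539–548.
2. M. Kanovich. The complexity of neutrals in linear logic. *Proc. LICS*, 1995.
3. M. Kanovich, S. Kuznetsov, A. Scedrov. Undecidability of the Lambek calculus with subexponential and bracket modalities. *Proc. FCT*, 2017. arXiv:1608.04020.
4. M. Kanovich, S. Kuznetsov, A. Scedrov. The multiplicative-additive Lambek calculus with subexponential and bracket modalities. *J. Logic Lang. Inform.* 30 (2021), 31–88. arXiv:2008.00075.
5. M. Kanovich, S. G. Kuznetsov, S. L. Kuznetsov, A. Scedrov. Decidable fragments of calculi used in CatLog. *Stud. Comput. Intell.* 999 (2022), 1–24.
6. S. Kuznetsov. Lambek grammars with one division and one primitive type. *Logic J. IGPL* 20 (2012), 207–221.
7. G. Morrill. Parsing/theorem-proving for logical grammar CatLog3. *J. Logic Lang. Inform.* 28 (2019), 183–216.
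8. G. Morrill, O. Valentín. Computational coverage of TLG: nonlinearity. *Proc. NLCS*, 2015.
9. "Non-commut !-free LL is PSPACE-complete." Announcement on the TYPES mailing list, 1994. seas.upenn.edu/~sweirich/types/archive/1994/msg00040.html.
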